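\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem{claim}{Claim}

\title{A short proof of the stability version of Dirac's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Dirac, a non-Hamiltonian $2$-connected graph of minimum degree $k$ has circumference at least $2k$. The graphs for which it is $2k$ or $2k+1$ were described by Voss, and again by Zhu, Gy\H{o}ri, He, Lv, Salia and Xiao. We give a short proof of this description, for all $k$, that quotes only Menger's theorem for two paths. Dirac's theorem is not assumed and follows along the way.
\end{abstract}

\section{Introduction}

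\subsection*{Circumference and minimum degree}

The circumference $c(G)$ of a graph $G$ is the largest length of a cycle in $G$. The basic result relating it to the minimum degree $\delta(G)$ dates from 1952.

\begin{theorem}[Dirac \cite{Dirac}]\label{thm:Dirac}
Every $2$-connected graph $G$ on $n$ vertices satisfies $c(G)\ge\min\{n,2\delta(G)\}$.
\end{theorem}

Voss \cite{Voss} described the non-Hamiltonian $2$-connected graphs with $c(G)\le 2\delta(G)+1$. (We know his result from its statement in \cite{NingYuan} and have not seen his proof.) Zhu, Gy\H{o}ri, He, Lv, Salia and Xiao \cite{Zhu} proved this description again and applied it to generalized Tur\'an numbers; see \cite{ZhaoWang} for a recent application. Ning and Yuan \cite{NingYuan} extended it by allowing one vertex of smaller degree. To state it we need the exceptional graphs.

\noindent\textbf{The extremal graphs.}
We follow the notation of \cite{Zhu}. Thus $\cup$ is the disjoint union, $+$ is the join, $bF$ consists of $b$ disjoint copies of $F$, $I_m$ is the edgeless graph of order $m$, and $S_m$ is the star with $m$ leaves. Put
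\[
H(n,2k)=K_k+I_{n-k},\qquad H(n,2k+1)=K_k+(K_2\cup I_{n-k-2}).
\]
For $n=b(k-1)+3$, a member of $\mathcal H_{1,n,k}$ is built from $bK_{k-1}$ and three further vertices $u,u_1,u_2$. Each of the $b$ cliques is completely joined either to $\{u,u_1\}$ or to $\{u,u_2\}$, the edge $u_1u_2$ is present, and each of the edges $uu_1,uu_2$ is optional. For $n=b(k-1)+2$, let $\mathcal H_{2,n,k}=\{K_2+bK_{k-1},\,I_2+bK_{k-1}\}$.\footnote{We have corrected two misprints in the arXiv version of \cite{Zhu}: the order of the graphs in $\mathcal H_{2,n,k}$, and one occurrence of $uu_1$ in place of $uu_2$.}

\begin{theorem}[Voss \cite{Voss}; in this form Zhu et al.\ \cite{Zhu}]\label{thm:main}
Suppose that $G$ is a $2$-connected graph on $n$ vertices with $\delta(G)=k$ and $c(G)\le\min\{n-1,2k+1\}$. Then $c(G)\in\{2k,2k+1\}$, and the following hold.
\begin{itemize}
\item If $c(G)=2k$, then $G\subseteq H(n,2k)$ or $G\in\mathcal H_{2,n,k}$.
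\item If $c(G)=2k+1$, then $G\subseteq H(n,2k+1)$; or $G\in\mathcal H_{1,n,k}$; or $G\subseteq K_2+(K_k\cup\frac{n-k-2}{k-1}K_{k-1})$; or $k=4$ and $G\subseteq K_3+\frac{n-3}{2}K_2$; or $k=3$ and $G\subseteq K_2+(S_{n-3-2r}\cup rK_2)$ for some $r$.
\end{itemize}
\end{theorem}

\subsection*{The proof and its relation to earlier ones}

The proof in \cite{Zhu} rests on Theorem~\ref{thm:Dirac}, the Erd\H{o}s--Gallai lemma on paths with prescribed ends \cite{ErdosGallai}, and a variant of a fan theorem of Li and Ning \cite{LiNing}. It takes a largest ``broom'' outside a longest cycle and analyses the blocks of what the broom leaves uncovered. The proof in \cite{NingYuan} uses vines and a long case analysis of the neighbourhoods of the ends of a longest path. We need none of these. Our argument has three steps.
\begin{enumerate}
\item The degree count in Dirac's own proof is still tight when $c(G)=2k+1$, by parity. One rotation then shows that every component $H$ outside a longest cycle is a clique completely joined to its neighbourhood (Claim~\ref{claim:clique}).
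\item This neighbourhood cuts the cycle into segments, and all but at most one of them can be exchanged with $H$. The first step therefore describes these segments too (Claim~\ref{claim:short}).
\item If all components have the same neighbourhood, the identity \eqref{eq:count} lists the possible graphs. If not, comparing the segments of two components gives the two remaining families.
\end{enumerate}

The individual tools are classical. Lemma~\ref{lem:ear} and the count \eqref{eq:Dirac} are the two halves of Dirac's argument, as arranged by Kostochka, Luo and McCourt \cite{KLM}; we use Menger's theorem where they use a lemma on aligned paths. Rotations are associated with P\'osa \cite{Posa}, and the exchange and the crossing cycle in Claim~\ref{claim:short} are standard devices. The closest precedent for the first step is a note of Turner \cite{Turner}, who uses the same count and rotation when $c(G)=2k$, although his conclusion omits $\mathcal H_{2,n,k}$. The conclusion of Claim~\ref{claim:clique} is also an intermediate goal in \cite{Zhu}, and for $c(G)=2k$ it is a special case of a recent theorem of Hu and Liu \cite{HuLiu}. Our contribution is to carry the elementary argument over to $c(G)=2k+1$ and to deduce the whole classification from it by the second and third steps.

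\noindent\textbf{Notation.}
Graphs are finite and simple, and the length of a path is its number of edges. We often identify a subgraph with its vertex set. For a set $A$ of vertices, $N(A)$ is the set of vertices outside $A$ with a neighbour in $A$. On an oriented cycle $C$, the successor of $x$ is $x^+$, and $x\overrightarrow{C}y$ and $x\overleftarrow{C}y$ are the forward and backward paths from $x$ to $y$.

\section{Preliminaries}

An \emph{$X$--$Y$ path} meets $X$ exactly in its first vertex and $Y$ exactly in its last; it may be a single vertex of $X\cap Y$. The following is the only result that we use without proof.

\begin{lemma}[Menger \cite{Menger}]\label{lem:Menger}
If $X$ and $Y$ are sets of at least two vertices each in a $2$-connected graph, then there are two vertex-disjoint $X$--$Y$ paths.
\end{lemma}

\begin{definition*}
Let $C$ be a cycle. A \emph{tail} of $C$ is a path $v_0v_1\dots v_p$ with $p\ge1$ that meets $C$ exactly in $v_0$. An \emph{ear} of $C$ is a path of length at least two that meets $C$ exactly in its two ends.
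\end{definition*}

An ear can replace either of the two paths of $C$ between its ends. Hence, if $C$ is a longest cycle,
\begin{equation}\label{eq:ear}
\text{both paths of $C$ between the ends of an ear are at least as long as the ear.}
\end{equation}

\begin{lemma}\label{lem:ear}
Let $P=v_0\dots v_p$ be a tail of a cycle $C$ in a $2$-connected graph. If all neighbours of $v_p$ lie on $P$, then $C$ has an ear of length at least $d(v_p)+1$.
\end{lemma}

\begin{proof}
Let $v_i$ be the first neighbour of $v_p$ on $P$, let $Y=\{v_i,\dots,v_p\}$, and take disjoint $C$--$Y$ paths $Q_1,Q_2$. We may assume that $Q_1$ ends at $v_i$. Indeed, let $z$ be the last vertex of $v_0\dots v_i$ that lies on $C$, $Q_1$ or $Q_2$, and name the paths so that $z\notin Q_2$. Replace $Q_1$ by its part up to $z$ (the single vertex $z=v_0$ if $z\notin Q_1$), continued along $P$ to $v_i$.

Now $Q_2$ ends at some $v_j$ with $j>i$, and it has an edge because $v_j\notin C$. Let $v_h$ be the last neighbour of $v_p$ with $h<j$. The path
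\[
R=v_iv_{i+1}\dots v_h\,v_pv_{p-1}\dots v_j
\]
lies in $Y$ and contains $v_p$ and all its neighbours, so its length is at least $d(v_p)$. Together, $Q_1$, $R$ and $Q_2$ form the required ear.
\end{proof}

\section{Proof of the stability theorem}

Let $G$ be as in Theorem~\ref{thm:main} and write $c=c(G)$, so that $c\le 2k+1$.

\begin{claim}\label{claim:clique}
Let $C$ be any longest cycle and $H$ any component of $G-C$. Then $H$ is a clique completely joined to $N(H)$, and $|H|+|N(H)|=k+1$.
\end{claim}

\begin{proof}
Consider the tails of $C$ whose vertices, apart from the first, lie in $H$. Call the longest of them \emph{optimal}, and let $P=v_0\dots v_p$ be any optimal tail. All neighbours of $v_p$ lie on $P$ or on $C$; let $s$ of them lie on $C-v_0$. If $s=0$, then Lemma~\ref{lem:ear} and \eqref{eq:ear} give $c\ge 2k+2$. So $s\ge1$.

These $s$ neighbours and $v_0$ divide $C$ into $s+1$ edge-disjoint paths. By \eqref{eq:ear}, the two paths ending at $v_0$ have length at least $p+1$, and the others have length at least $2$. Thus
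\begin{equation}\label{eq:Dirac}
2k+1\ \ge\ c\ \ge\ 2(p+1)+2(s-1)\ =\ 2(p+s)\ \ge\ 2d(v_p)\ \ge\ 2k.
\end{equation}
By parity, $d(v_p)=p+s=k$. So \emph{the last vertex of every optimal tail has degree $k$, is adjacent to all other vertices of the tail, and has no further neighbour in $H$.}

In particular, $v_0\dots v_{i-1}v_pv_{p-1}\dots v_i$ is an optimal tail for each $1\le i\le p$. Applying the statement in italics to these tails shows that $v_1,\dots,v_p$ form a clique with no further neighbour in $H$. Since $H$ is connected, this clique is $H$. Consequently every vertex of $N(H)$ starts an optimal tail, so it can play the role of $v_0$ and is adjacent to all of $H$. Finally, $k=d(v_p)=|H|-1+|N(H)|$.
\end{proof}

Fix a longest cycle $C$; as $c<n$, the graph $G-C$ is not empty. For a component $H$ of $G-C$ write $p=|H|$, $T=N(H)$ and $t=|T|$. Then $p+t=k+1$, and $t\ge2$ by $2$-connectivity. By Claim~\ref{claim:clique}, any two vertices $x,y\in T$ are the ends of an ear $xHy$ passing through all of $H$.

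By \eqref{eq:ear}, deleting $T$ from the cycle $C$ leaves $t$ paths with at least $p$ vertices each. We call them the \emph{segments} of $H$. If they have $tp+\varepsilon$ vertices in total, then
\begin{equation}\label{eq:count}
c=t(p+1)+\varepsilon=2k+(t-2)(p-1)+\varepsilon .
\end{equation}
Hence $c\ge 2k$, which proves Theorem~\ref{thm:Dirac}, and $\varepsilon\in\{0,1\}$. So every segment has $p$ vertices and is called \emph{short}, except that when $\varepsilon=1$ one segment has $p+1$ vertices and is called \emph{long}. In particular, $H$ has a short segment. Also, by \eqref{eq:count},
\begin{equation}\label{eq:long}
\text{if $H$ has a long segment, then $c=2k+1$, and $p=1$ or $t=2$.}
\end{equation}

\begin{claim}\label{claim:short}
Every short segment $A$ of $H$ is a clique completely joined to $T$, and $N(A)=T$. In particular, $A$ has no neighbour outside $C$.
\end{claim}

\begin{proof}
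Let $x,y\in T$ be the two vertices next to $A$ on $C$. Replacing $xAy$ by $xHy$ gives another longest cycle $C'$. Let $D$ be the component of $G-C'$ containing $A$. By Claim~\ref{claim:clique}, $C'$ has an ear $xDy$ through all of $D$, so $|D|\le p$ by \eqref{eq:ear}. Therefore $D=A$, and Claim~\ref{claim:clique} says that $A$ is a clique completely joined to $N(A)$, with $|N(A)|=k+1-p=t$. It remains to show that $N(A)\subseteq T$.

Suppose that $z\in N(A)\setminus T$. Then $z$ lies on $C'$ but not in $H$, so it lies in a segment $B\ne A$. Deleting $z$ splits $B$ into two possibly empty pieces with at most $p$ vertices in total, so one piece has fewer than $p$ vertices. Orient $C$ so that this piece precedes $z$. Let $w\in T$ be the vertex just before $B$, and name $x,y$ so that $x$ is just before $A$. The cycle
\[
xHw\overleftarrow{C}x^+z\overrightarrow{C}x
\]
contains all of $H$ and all of $C$ except that piece. It is longer than $C$, a contradiction.
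\end{proof}

From now on let $H$ be a largest component of $G-C$.

\noindent\textbf{Case 1: every component of $G-C$ has neighbourhood $T$.}
By the two claims, the components of $G-C$ and the short segments of $H$ are components of $G-T$, and each is a copy of $K_p$ completely joined to $T$. All that remains of $G-T$ is the long segment, if there is one.

If $\varepsilon=0$, then $G=G[T]+bK_p$ for some $b$. When $c=2k$, the identity \eqref{eq:count} gives $p=1$ or $t=2$, so $G\subseteq H(n,2k)$ or $G\in\mathcal H_{2,n,k}$. When $c=2k+1$, it gives $t=3$ and $p=2$, so $k=4$ and $G\subseteq K_3+\frac{n-3}{2}K_2$.

If $\varepsilon=1$, then $G\subseteq K_t+(K_{p+1}\cup bK_p)$ for some $b$. By \eqref{eq:long} we have $c=2k+1$, and $p=1$ or $t=2$. Accordingly, $G\subseteq H(n,2k+1)$ or $G\subseteq K_2+(K_k\cup\frac{n-k-2}{k-1}K_{k-1})$.

\noindent\textbf{Case 2: some component of $G-C$ has a different neighbourhood.}
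Let $H'$ be any such component, and put $T'=N(H')\neq T$ and $p'=|H'|\le p$.

A short segment $A$ of $H$ has no neighbour in $H'$, so it avoids $T'$ and lies in a segment $A'$ of $H'$. If $A'$ were short, it would likewise lie in a segment of $H$. Then $A=A'$, and Claim~\ref{claim:short} would give $T=N(A)=T'$. So \emph{every short segment of $H$ lies in a long segment of $H'$}, and the same holds with $H$ and $H'$ interchanged.

Thus both components have a long segment, and $c=2k+1$. The long segment of $H'$ has $p'+1<2p+1$ vertices, too few to contain two short segments of $H$ and a vertex between them. Hence $H$ has just one short segment $A$, so $t=2$ and $p=k-1$. Write
\[
C=x\,z_1z_2\dots z_k\,y\,A\,x,\qquad T=\{x,y\}.
\]
The long segment of $H'$ contains $A$ and at most one more vertex. If it is $A\cup\{y\}$ or $A\cup\{x\}$, then $p'=k-1$ and $|T'|=2$. If it is $A$, then $p'=k-2$ and $|T'|=3$, so $p'=1$ and $k=3$ by \eqref{eq:long}. These three possibilities give, respectively,
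\[
T'=\{x,z_k\},\qquad T'=\{z_1,y\},\qquad\text{or}\qquad k=3\ \text{ and }\ T'=\{x,z_2,y\}.
\]

Suppose that the third occurs for some $H'$. Then $z_1$ and $z_3$ are short segments of $H'$, so $N(z_1)=N(z_3)=\{x,z_2,y\}$ by Claim~\ref{claim:short}. This rules out the first two possibilities for all components. Every component of $G-C$ is therefore an edge with neighbourhood $\{x,y\}$, as is $A$, or a vertex with neighbourhood $\{x,z_2,y\}$. So $G-\{x,y\}$ consists of a star centred at $z_2$ and some number $r$ of isolated edges, and $G\subseteq K_2+(S_{n-3-2r}\cup rK_2)$.

Otherwise, by symmetry, we may assume that $T'=\{x,z_k\}$ for some $H'$. Then $z_1\dots z_{k-1}$ is a short segment of $H'$. By Claim~\ref{claim:short}, $z_1$ has no neighbour outside $C$, which rules out the second possibility for all components. By the two claims, every component of $G-\{x,y,z_k\}$ is now a copy of $K_{k-1}$, completely joined to its neighbourhood, which is $\{x,y\}$ or $\{x,z_k\}$. Since $yz_k$ is an edge, $G\in\mathcal H_{1,n,k}$ with $(u,u_1,u_2)=(x,y,z_k)$. Theorem~\ref{thm:main} is proved. \hfill$\blacksquare$

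\begin{thebibliography}{99}

\bibitem{Dirac} G.~A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{ErdosGallai} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{HuLiu} J. Hu and Z. Liu, Longest cycles and equality in the local Jung bound, arXiv:2612.41053.

\bibitem{KLM} A. Kostochka, R. Luo and G. McCourt, On a property of $2$-connected graphs and Dirac's Theorem, arXiv:2212.06897.

\bibitem{LiNing} B. Li and B. Ning, A strengthening of Erd\H{o}s--Gallai theorem and proof of Woodall's conjecture, \emph{J. Combin. Theory Ser. B} 146 (2021), 76--95.

\bibitem{Menger} K. Menger, Zur allgemeinen Kurventheorie, \emph{Fund. Math.} 10 (1927), 96--115.

\bibitem{NingYuan} B. Ning and L.-T. Yuan, Stability in Bondy's theorem on paths and cycles, arXiv:2207.13650.

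\bibitem{Posa} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{Turner} G.~E. Turner III, Graphs with no $2\delta+1$ cycle, arXiv:math/0307123.

\bibitem{Voss} H.-J. Voss, \emph{Cycles and Bridges in Graphs}, Kluwer, Dordrecht, 1991.

\bibitem{ZhaoWang} X. Zhao and Y. Wang, Counting cycles in graphs with bounded circumference, arXiv:2607.10779.

\bibitem{Zhu} X. Zhu, E. Gy\H{o}ri, Z. He, Z. Lv, N. Salia and C. Xiao, Stability version of Dirac's theorem and its applications for generalized Tur\'an problems, \emph{Bull. London Math. Soc.} 55 (2023), 1857--1873; arXiv:2207.12465.

\end{thebibliography}

\end{document}
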